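\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,thmtools,thm-restate,hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{0,#1}}
\newcommand{\Zb}{\overline{\mathcal{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\gl}{\mathrm{gl}}

\title{Strata of differentials of the second kind, boundary strata and nef divisors on $\overline{\mathcal{M}}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

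\begin{document}

\begin{abstract}
We prove two results on the genus $g=0$ strata of differentials of the second kind, for arbitrary orders of zeros and poles.

\medskip
\noindent\textbf{Classes:} The class of every such stratum is an explicit non-negative combination of boundary strata. The coefficients are integrals of iterated Beurling transforms over the unit disc.

\medskip
\noindent\textbf{Positivity:} Every divisorial projection of such a stratum to $\overline{\mathcal{M}}_{0,n}$ is nef. Mullane showed that these divisors are $F$-nef, and that they are nef when all forgotten points are simple zeros. The general case was predicted by the $F$-conjecture, which has since been disproved.
\end{abstract}

\maketitle

\section{Introduction}

A meromorphic differential is \emph{of the second kind} if all of its residues vanish. Fix a signature $\kappa=(k_1,\dots,k_N)$ with $N\geq3$, integers $k_i\neq-1$ and $\sum k_i=-2$. The associated genus zero stratum is
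$$\mathcal{Z}(\kappa):=\Big\{[\PP^1,x_1,\dots,x_N]\in\mathcal{M}_{0,N}\ \Big|\ \sum k_ix_i=(\omega)\text{ for some $\omega$ of the second kind}\Big\}.$$
We call the $i$th marking a \emph{zero} if $k_i\geq0$ and a \emph{pole} otherwise, and write $p$ for the number of poles. The closure $\Zb(\kappa)\subset\Mb{N}$ is empty or of pure codimension $p-1$. Integrating $\omega$ identifies $\mathcal{Z}(\kappa)$ with a Hurwitz locus, that of rational functions with poles and critical points of prescribed orders.

Suppose $p\geq 2$ and $n=N-p+2\geq 3$, and let $\varphi:\Mb{N}\to\Mb{n}$ forget the last $p-2$ points. Mullane~\cite{M} introduced the divisors
$$Z^n_\kappa:=\frac{1}{\alpha_\kappa}\,\varphi_*[\Zb(\kappa)],$$
where $\alpha_\kappa$ is the number of permutations of the forgotten points that preserve their orders. He proved that every component of $Z^n_\kappa$ is $F$-nef, that is, has non-negative degree on all one-dimensional boundary strata~\cite[Theorem 1.4]{M}. When all forgotten points are simple zeros he computed the class of $Z^n_\kappa$ and proved that it is nef~\cite[Theorem 1.5]{M}. These special classes belong to a family that Fedorchuk~\cite{Fed} had already shown to be nef.

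In the remaining cases nefness was conjectured in~\cite{M} on the strength of the $F$-conjecture, which asserts that $F$-nef divisors are nef. The $F$-conjecture holds on $\Mb{n}$ for $n\leq8$ by Keel and McKernan~\cite{KM} and Fedorchuk and Mellit~\cite{FM}. However, Alexeev~\cite{Al} has recently shown that it fails for all sufficiently large $n$. In this paper we prove that every $Z^n_\kappa$ is nevertheless nef. We deduce this from a positive formula for the class of the stratum itself.

\subsection{Class computation}
Let $\cA=\QQ[z,\zb]$ and let $\int$ denote the average over the unit disc, so that $\int z^a\zb^b=\delta_{ab}/(a+1)$. The \emph{Beurling transform} of the disc is the linear operator on $\cA$ given by
\begin{equation}\label{beurling}
\cB(e\,z^a\zb^{e-1})=a\,z^{a-1}\zb^{e}-\max(a-e,0)\,z^{a-e-1}\qquad(a\geq0,\ e\geq1).
\end{equation}
Attach the monomial $z^a$ to each zero of order $a$, and the monomial $e\,\zb^{e-1}$ to each pole of order $e+1$. Let $T(\kappa)$ be the set of stable trees with $N$ legs that have exactly one pole on each vertex. For a vertex $x$ of $\Gamma\in T(\kappa)$, let $P_x$ be the product of the monomials attached to the legs at $x$. Choose a root vertex and define recursively
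\begin{equation}\label{weight}
Q_x:=P_x\prod_{y\text{ a child of }x}\cB Q_y,\qquad w_\kappa(\Gamma):=\int Q_{\text{root}}.
\end{equation}
The result does not depend on the root. We write $[\Gamma]$ for the class of the closed boundary stratum with dual tree $\Gamma$.

\begin{restatable}{thm}{Class}\label{class}
For every signature $\kappa$ of the second kind in genus zero,
$$[\Zb(\kappa)]=\sum_{\Gamma\in T(\kappa)}w_\kappa(\Gamma)\,[\Gamma]\quad\text{in }A^{p-1}(\Mb{N})_\QQ,$$
and $w_\kappa(\Gamma)\geq0$ for every $\Gamma\in T(\kappa)$.
\end{restatable}

Effective cycles on $\Mb{N}$ need not be effective sums of boundary strata, as is shown by the Keel--Vermeire divisors~\cite{V} and the curves of~\cite{Al}. Theorem~\ref{class} says that this never happens for $\Zb(\kappa)$, in any codimension. In particular, when $\kappa$ has three zeros the curve $\Zb(\kappa)$ lies in the cone spanned by the $F$-curves.

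\subsection{Positivity}
Write $\varphi(\Gamma)$ for the tree obtained from $\Gamma$ by deleting the forgotten legs and stabilising. Our main result is the following.

\begin{restatable}{thm}{Nef}\label{nef}
Every divisor $Z^n_\kappa$ of the second kind on $\Mb{n}$ is nef, whichever zeros and poles are forgotten. Its class is the effective boundary sum
$$Z^n_\kappa=\frac{1}{\alpha_\kappa}\sum_\Gamma w_\kappa(\Gamma)\,[\varphi(\Gamma)]$$
over those $\Gamma\in T(\kappa)$ for which $\varphi(\Gamma)$ has exactly one edge.
\end{restatable}

The last step of the proof is the well-known induction used in~\cite{Fed} and proposed for this problem in~\cite{M}. It applies to a family of divisors that is closed under restriction to the boundary, provided that each member is an effective boundary sum. This proviso is the difficulty, and it can fail even for nef divisors~\cite{P}.

To obtain it we extend the sum in Theorem~\ref{class} to arbitrary polynomials on the legs and determine how the extended sum restricts to the boundary. This reduces the formula to signatures with two zeros. There the trees are chains, and the sum is the Neumann series of a Beltrami equation that can be solved in closed form. The coefficients are non-negative, despite the minus sign in~\eqref{beurling}, because multiplication and $\cB$ are both non-negative in the basis of disc polynomials.

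\section{Preliminaries}

\subsection{Intersection theory on $\Mb{N}$}
We work over $\CC$ and with rational coefficients. By Keel~\cite{K}, the Chow ring of $\Mb{N}$ is its cohomology ring and is spanned by the boundary strata. Hence a class is determined by its degrees on the boundary strata of complementary dimension.

For $I\subset\{1,\dots,N\}$ with $2\leq|I|\leq N-2$, let
$$\gl_I:\Mb{I\cup\{*\}}\times\Mb{I^c\cup\{*\}}\longrightarrow\Mb{N}$$
be the gluing map onto the boundary divisor $\Delta_I$. The cotangent class $\psi_j$ pulls back to $\psi_j$ on the factor containing $j$. Let $\psi'$ and $\psi''$ be the cotangent classes at the two points labelled $*$.

Given stable trees $\Gamma'$ and $\Gamma''$ for the two factors, let $\Gamma'|\Gamma''$ be the tree obtained by joining the legs $*$ into an edge, and let $\Gamma'\cdot\Gamma''$ be the result of contracting that edge. The strata contained in $\Delta_I$ are the $\Gamma'|\Gamma''$. The other strata that meet $\Delta_I$ are the $\Gamma'\cdot\Gamma''$, and they meet it transversally. In both cases the stratum determines the pair $(\Gamma',\Gamma'')$. The normal bundle of $\Delta_I$ has class $-\psi'-\psi''$, so for any function $w$ on stable trees
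\begin{equation}\label{pullback}
\gl_I^*\sum_\Gamma w(\Gamma)[\Gamma]=\sum_{\Gamma',\Gamma''}\Big(w(\Gamma'\cdot\Gamma'')-(\psi'+\psi'')\,w(\Gamma'|\Gamma'')\Big)[\Gamma']\otimes[\Gamma''].
\end{equation}
We write $\deg$ for the degree of the zero-dimensional part of a class, and recall that $\deg(\psi_1\cdots\psi_m)=m!$ on $\Mb{m+3}$.

\subsection{Strata of the second kind}
We set $[\Zb(\kappa)]=0$ if the entries of $\kappa$ do not sum to $-2$. We need two known facts. The first is due to Buryak, Rossi and Zvonkine~\cite[Proposition 1.8]{BRZ}. The underlying equality of sets is~\cite[Theorem 1.2]{M}.

\begin{prop}\label{split}
With $\kappa_I=(k_i)_{i\in I}$ we have
$$\gl_I^*[\Zb(\kappa)]=\sum_{k\neq-1}[\Zb(\kappa_I,k)]\otimes[\Zb(\kappa_{I^c},-2-k)].$$
\end{prop}

The class $[\Zb(\kappa)]$ has dimension zero exactly when $\kappa$ has two zeros. Its degree in this case was computed by Chen, M\"oller, Sauvaget and Zagier~\cite[Proposition 2.1]{CMSZ}; see also Buryak and Rossi~\cite[\S3]{BR}. Square brackets around a monomial denote extraction of its coefficient.

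\begin{prop}\label{count}
For $a,b\geq0$, $p\geq1$ and $e_1,\dots,e_p\geq1$,
$$\deg[\Zb(a,b,-e_1-1,\dots,-e_p-1)]=(p-1)!\,[X^{a+1}Y^{b+1}]\prod_{j=1}^pXY\frac{X^{e_j}-Y^{e_j}}{X-Y}.$$
\end{prop}

\section{Disc polynomials and the Beurling transform}

The \emph{disc polynomials}, or Zernike polynomials, $R_{r,s}\in\cA$ are defined by
$$\sum_{r,s\geq0}R_{r,s}X^rY^s=\frac{1}{1-zX-\zb Y+XY}.$$
Thus $R_{r,0}=z^r$, $R_{0,s}=\zb^s$ and $\overline{R_{r,s}}=R_{s,r}$. They form a basis of $\cA$, since $R_{r,s}$ equals $\binom{r+s}{r}z^r\zb^s$ plus terms of lower degree. Let $\cA_+$ be the cone of their non-negative linear combinations. The facts about them in this section are classical, and the positivity of products is a case of a theorem of Koornwinder~\cite{Ko}. We include the short proofs.

\begin{lem}\label{product}
The cone $\cA_+$ is closed under multiplication, and
$$\int R_{r,s}R_{s',r'}=\frac{\delta_{rr'}\delta_{ss'}}{r+s+1}.$$
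\end{lem}

\begin{proof}
Let $g\in SU(2)$ have diagonal entries $z,\zb$ and let $D=\operatorname{diag}(X,Y)$. Then
$$\frac{1}{1-zX-\zb Y+XY}=\frac{1}{\det(1-gD)}=\sum_{d\geq0}\operatorname{tr}\big(gD\,\big|\,\operatorname{Sym}^d\CC^2\big).$$
Hence $R_{r,s}=\langle g\xi_{r,s},\xi_{r,s}\rangle$, where $\xi_{r,s}\in\operatorname{Sym}^{r+s}\CC^2$ is a unit vector on which $D$ acts by $X^rY^s$. The map $g\mapsto z$ takes Haar measure to normalised area on the disc, so the integral formula is Schur orthogonality.

The product $R_{r,s}R_{r',s'}$ equals $\langle g\xi,\xi\rangle$ for the weight vector $\xi=\xi_{r,s}\otimes\xi_{r',s'}$. Decompose the tensor product orthogonally into irreducible representations. Their weight spaces are one-dimensional, so each component of $\xi$ has the form $c\,\xi_{r'',s''}$ and contributes $|c|^2R_{r'',s''}$ to the product.
\end{proof}

It follows that $\int$ is non-negative on $\cA_+$, and that for $F,F'\in\cA$
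\begin{equation}\label{parseval}
\int FF'=\sum_{r,s\geq0}(r+s+1)\Big(\int FR_{r,s}\Big)\Big(\int R_{s,r}F'\Big),
\end{equation}
with finitely many non-zero terms.

Write $\partial$ and $\db$ for the derivatives in $z$ and $\zb$. On the unit circle an element of $\cA$ becomes a Laurent polynomial in $\zb=z^{-1}$, and the kernel of $\db$ is $\QQ[z]$. Hence each $E\in\cA$ has a unique \emph{Cauchy transform} $\cC E\in\cA$ such that
$$\db\,\cC E=E\qquad\text{and}\qquad \cC E\big|_{|z|=1}=U_E(\zb)$$
for a polynomial $U_E$ without constant term. For $E=e\,z^a\zb^{e-1}$ this is $z^a\zb^e$ if $a<e$, and $z^a\zb^e-z^{a-e}$ if $a\geq e$. Comparing with~\eqref{beurling} gives $\cB=\partial\,\cC$.

\begin{lem}\label{shift}
If $E=R_{r,s}$ with $r\geq1$, then $\cB E=R_{r-1,s+1}$ and $U_E=0$. If $E=e\,\zb^{e-1}$, then $\cB E=0$ and $U_E(X)=X^e$. In particular $\cB$ preserves $\cA_+$. Moreover,
$$\int F\,\cB F'=\int F'\,\cB F\qquad\text{for all }F,F'\in\cA.$$
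\end{lem}

\begin{proof}
Let $L=-\log(1-zX-\zb Y+XY)=\sum L_{r,s}X^rY^s$ and let $r\geq 1$. Differentiating $L$ gives $\db L_{r,s+1}=R_{r,s}$ and $\partial L_{r,s+1}=R_{r-1,s+1}$. On the unit circle $L=-\log(1-zX)-\log(1-\zb Y)$, so $L_{r,s+1}$ vanishes there. Hence $\cC R_{r,s}=L_{r,s+1}$, which proves the first statement. The second follows from $\cC(e\,\zb^{e-1})=\zb^e$.

By Lemma~\ref{product}, the integral $\int R_{r',s'}\,\cB R_{r,s}$ is $1/(r+s+1)$ if $r'=s+1$ and $r=s'+1$, and is zero otherwise. This is symmetric in the two pairs of indices.
\end{proof}

\section{Degeneration of sums over trees}

An \emph{insertion} is an element of $\cA$ together with one of two labels, \emph{function} or \emph{form}. We write functions as $F$ and forms as $\widehat E$. Let $v=(v_1,\dots,v_N)$ be insertions and let $\Gamma$ be a stable tree with $N$ legs. If every vertex carries exactly one form, define $w(\Gamma;v)$ by~\eqref{weight}, where $P_x$ is the product of all the polynomials inserted at the legs at $x$. Otherwise set $w(\Gamma;v)=0$.

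This number is independent of the root. Indeed, cut $\Gamma$ along an edge, root the two halves at the ends of that edge, and let $Q'$ and $Q''$ be their root polynomials. Rooting $\Gamma$ at the two ends gives $\int Q'\,\cB Q''$ and $\int Q''\,\cB Q'$, which agree by Lemma~\ref{shift}.

\begin{defn}\label{omega}
For a set $J$ of legs that carry forms, let $v^J$ be obtained from $v$ by replacing the form $v_j=\widehat E_j$ with the function $\cB E_j$ for each $j\in J$. Summing over all such sets $J$ and all stable trees $\Gamma$, define
$$\Omega(v):=\sum_J\ \prod_{j\in J}(-\psi_j)\ \sum_\Gamma w(\Gamma;v^J)\,[\Gamma]\ \in A^*(\Mb{N})_\QQ.$$
\end{defn}

The class $\Omega(v)$ is linear in each inserted polynomial. If $v$ contains $p$ forms, the trees that contribute for a given $J$ have $p-|J|$ vertices, so $\Omega(v)$ has pure codimension $p-1$.

Definition~\ref{omega} is modelled on Givental's graph sum (see~\cite[\S2]{PPZ}) for an $R$-matrix that is linear in its variable. As $\cA$ is infinite-dimensional, we prove the splitting property directly.

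\begin{prop}\label{omegasplit}
For any insertions $v$,
$$\gl_I^*\Omega(v)=\sum_{r,s\geq0}(r+s+1)\Big(\Omega(v_I,R_{r,s})\otimes\Omega(v_{I^c},\widehat R_{s,r})+\Omega(v_I,\widehat R_{s,r})\otimes\Omega(v_{I^c},R_{r,s})\Big),$$
and the sum is finite.
\end{prop}

\begin{proof}
Fix a set $J\subset\{1,\dots,N\}$ of legs carrying forms, and fix trees $\Gamma',\Gamma''$. Place the insertions $v^J$ on the legs other than $*$. Root each tree at the vertex carrying $*$, and let $Q',Q''$ be the root polynomials, computed without the legs $*$. We compare the corresponding terms on the two sides, omitting the common factor $\prod_{j\in J}(-\psi_j)\,[\Gamma']\otimes[\Gamma'']$. By~\eqref{pullback} the left side gives
$$w(\Gamma'\cdot\Gamma'';v^J)-(\psi'+\psi'')\,w(\Gamma'|\Gamma'';v^J).$$
On the right side one of the legs $*$ carries a form, which in Definition~\ref{omega} is either kept or replaced by a function. Both sides vanish unless each non-root vertex carries exactly one form of $v^J$ and one of the following holds.

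\emph{One root carries exactly one form of $v^J$ and the other carries none.} By symmetry suppose the form is on $\Gamma'$. The left side is $\int Q'Q''$. On the right side the form $\widehat R_{s,r}$ must be on $\Gamma''$ and must be kept. This gives
$$\sum_{r,s}(r+s+1)\Big(\int Q'R_{r,s}\Big)\Big(\int R_{s,r}Q''\Big),$$
which is $\int Q'Q''$ by~\eqref{parseval}.

\emph{Each root carries exactly one form of $v^J$.} The left side is $-(\psi'+\psi'')\int Q'\,\cB Q''$. On the right side the form $\widehat R_{s,r}$ must be replaced. The terms in which it is on $\Gamma''$ give
$$-\psi''\sum_{r,s}(r+s+1)\Big(\int Q'R_{r,s}\Big)\Big(\int Q''\,\cB R_{s,r}\Big)=-\psi''\int Q'\,\cB Q'',$$
by the symmetry of $\cB$ and~\eqref{parseval}. In the same way the terms in which it is on $\Gamma'$ give $-\psi'\int Q'\,\cB Q''$.

Finally, every term on the right has a factor $\int Q'R_{r,s}$ or $\int Q''R_{r,s}$, which vanishes for large $r+s$.
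\end{proof}

\section{Class computation}

For dimension reasons $\deg\Omega(v)=0$ unless $v$ contains exactly two functions. The next proposition shows that when both functions are holomorphic, the degree depends on a form $\widehat E$ only through the boundary value $U_E$. The proof is a formal version of the classical solution of the Beltrami equation by a Neumann series~\cite[Chapter V]{Ah}. The logarithm that appears at the end is the generating series of Grunsky coefficients, which also occurs in~\cite[\S3]{BR}.

\begin{prop}\label{degree}
For $a,b\geq0$, $p\geq1$ and $E_1,\dots,E_p\in\cA$,
$$\deg\Omega(z^a,z^b,\widehat E_1,\dots,\widehat E_p)=(p-1)!\,[X^{a+1}Y^{b+1}]\prod_{j=1}^pXY\frac{U_{E_j}(X)-U_{E_j}(Y)}{X-Y}.$$
\end{prop}

\begin{proof}
Take formal variables $t=(t_1,\dots,t_p)$ and $Y$, and extend all operators coefficientwise to power series over $\cA$. Set
$$E=\sum_jt_jE_j,\qquad G=\cC E,\qquad U=U_E,\qquad\mu=\frac{E}{1+\cB E}.$$

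Consider a term $(J,\Gamma)$ of Definition~\ref{omega} with non-zero degree. Suppose a vertex carries $m$ legs of $J$, its one remaining form, and $c$ further half-edges. Each of the latter belongs to an edge or is one of the first two legs. The moduli space of the vertex has dimension $m+c-2$ and carries a product of $m$ distinct $\psi$-classes. Hence $c=2$, and these classes with their signs contribute $(-1)^mm!$. As $c=2$ at every vertex, $\Gamma$ is a chain running from the leg $z^a$ to the leg $z^b$.

Such a chain determines an ordered partition of $\{1,\dots,p\}$ into non-empty blocks, one for each vertex. Summing over the choice of the one element of a block $A$ that is not in $J$ gives
$$(-1)^{|A|-1}(|A|-1)!\sum_{i\in A}E_i\prod_{j\in A\setminus\{i\}}\cB E_j,$$
which is the coefficient of $\prod_{j\in A}t_j$ in $\mu$. Rooting the chain at the leg $z^a$, we find that the required degree is the coefficient of $t_1\cdots t_p$ in
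\begin{equation}\label{neumann}
\int z^a\mu\sum_{l\geq0}(\cB\mu)^lz^b,
\end{equation}
where $\cB\mu$ denotes the operator $F\mapsto\cB(\mu F)$.

To sum this series, define
$$H=-\log\big(1-Y(z+G-U(Y))\big)\in\cA[[t,Y]].$$
This depends on $z$ and $\zb$ only through $z+G$. Since $\db(z+G)=E$ and $\partial(z+G)=1+\cB E$, it satisfies the Beltrami equation $\db H=\mu\,\partial H$. On the unit circle we have $G=U(\zb)$ and $\zb-Y=\zb(1-zY)$, so there
$$1-Y(z+G-U(Y))=(1-zY)\big(1-K(\zb,Y)\big),\qquad K(X,Y):=XY\frac{U(X)-U(Y)}{X-Y}.$$
Thus $H_0:=H+\log(1-zY)$ restricts on the circle to $-\log(1-K(\zb,Y))$, which involves only positive powers of $\zb$. As $\db H_0=\mu\,\partial H$, we conclude that $H_0=\cC(\mu\,\partial H)$. Applying $\partial$ gives
$$\partial H=\frac{Y}{1-zY}+\cB(\mu\,\partial H).$$
Since $\mu$ vanishes at $t=0$, we may iterate this identity to obtain
$$\partial H=\sum_{b\geq0}Y^{b+1}\sum_{l\geq0}(\cB\mu)^lz^b.$$

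Hence~\eqref{neumann} equals $[Y^{b+1}]\int z^a\,\db H_0$. For any $F\in\cA$, the integral $\int z^a\,\db F$ is the coefficient of $\zb^{a+1}$ in the restriction of $F$ to the circle, as one checks on monomials. Therefore~\eqref{neumann} equals
$$[X^{a+1}Y^{b+1}]\big(-\log(1-K(X,Y))\big).$$
As $K$ is linear in $t$, the coefficient of $t_1\cdots t_p$ comes from the term $K^p/p$ and is as stated.
\end{proof}

\Class*

\begin{proof}
The cone $\cA_+$ contains $1$, $z$ and $\zb$, and is preserved by products and by $\cB$ (Lemmas~\ref{product} and~\ref{shift}). Hence every $Q_x$ in~\eqref{weight} lies in $\cA_+$, and $w_\kappa(\Gamma)\geq0$.

For $a\geq0$ let $v(a)$ be the function $z^a$, and for $e\geq1$ let $v(-e-1)$ be the form $e\,\widehat R_{0,e-1}$. Put $\Omega(\kappa)=\Omega(v(k_1),\dots,v(k_N))$. These forms are annihilated by $\cB$, so only $J=\emptyset$ contributes and
$$\Omega(\kappa)=\sum_{\Gamma\in T(\kappa)}w_\kappa(\Gamma)[\Gamma].$$
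By Lemma~\ref{shift} and Propositions~\ref{count} and~\ref{degree},
\begin{equation}\label{samedegree}
\deg\Omega(\kappa')=\deg[\Zb(\kappa')]
\end{equation}
for every tuple $\kappa'$ of at least three integers different from $-1$. Here both sides vanish unless $\kappa'$ has exactly two non-negative entries.

It remains to show that $\Omega(\kappa)$ and $[\Zb(\kappa)]$ have the same degree on each boundary stratum of dimension $p-1$. Let $\tau$ be its dual tree, and apply Proposition~\ref{omegasplit} to the edges of $\tau$ in turn. This writes $\deg(\Omega(\kappa)\cdot[\tau])$ as a finite sum. A term is given by choosing for each edge a direction and a pair $(r,s)$. The form $(r+s+1)\widehat R_{s,r}$ is inserted at the tail of the edge and the function $R_{r,s}$ at its head. The value of the term is the product over the vertices $x$ of $\deg\Omega(\text{insertions at }x)$.

Call an edge \emph{bad} if $s\geq1$. We claim that a term with a bad edge is zero. Since $\tau$ is a tree, by following bad edges backwards we reach a vertex $x$ that is the tail of a bad edge and the head of none. All functions inserted at $x$ are then powers of $z$. If there are not exactly two of them, the factor at $x$ vanishes for dimension reasons. If there are two, Proposition~\ref{degree} applies. One of the forms at $x$ is a multiple of $\widehat R_{s,r}$ with $s\geq1$, and $U_{R_{s,r}}=0$ by Lemma~\ref{shift}. So the factor again vanishes, which proves the claim.

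On an edge with $s=0$ the two insertions are $v(r)$ and $v(-2-r)$. Therefore
$$\deg(\Omega(\kappa)\cdot[\tau])=\sum\prod_x\deg\Omega(\kappa_x),$$
where the sum runs over all labellings of the two halves of each edge by integers $k$ and $-2-k$ with $k\neq-1$, and $\kappa_x$ is the resulting tuple at $x$. By Proposition~\ref{split}, $\deg([\Zb(\kappa)]\cdot[\tau])$ is the same sum with $[\Zb(\kappa_x)]$ in place of $\Omega(\kappa_x)$. The two sums agree by~\eqref{samedegree}.
\end{proof}

\begin{ex}
Let $p=2$. Suppose one vertex of $\Gamma$ carries a pole of order $e+1$ and zeros of total order $a$, and the other a pole of order $e'+1$ and zeros of total order $a'$. Then $a+a'=e+e'$ and
$$w_\kappa(\Gamma)=\frac{\min(ae',a'e)}{e+e'}.$$
\end{ex}

\begin{ex}\label{cubic}
Let $\kappa$ have three poles, all double. Each $\Gamma\in T(\kappa)$ is a chain of three vertices. If the zeros on the two end vertices have total orders $a,c\geq1$, then
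$$w_\kappa(\Gamma)=\int z^{4-a-c}\,\cB(z^a)\,\cB(z^c)=\frac{ac}{3}-\frac{a+c}{2}+1.$$
This equals $\frac13,\frac16,\frac13,0$ for $(a,c)=(1,1),(1,2),(2,2),(1,3)$ respectively. For $\kappa=(2,2,-2,-2,-2)$ there are six trees of weight $\frac13$, in agreement with the two points of $\mathcal{Z}(\kappa)$.
\end{ex}

\section{Positivity}

\Nef*

\begin{proof}
The stratum of a tree $\Gamma\in T(\kappa)$ has dimension $N-3-(p-1)=n-4$, and $\varphi$ maps it onto the stratum of $\varphi(\Gamma)$. Forgetting a single point either lowers the dimension of a stratum or maps it isomorphically onto its image. Hence $\varphi_*[\Gamma]=[\varphi(\Gamma)]$ if $\varphi(\Gamma)$ has exactly one edge, and $\varphi_*[\Gamma]=0$ otherwise. The formula for $Z^n_\kappa$ and the non-negativity of its coefficients now follow from Theorem~\ref{class}.

We prove nefness for all $\kappa$ simultaneously by induction on $n$. There is nothing to prove for $n=3$. Let $C\subset\Mb{n}$ be an irreducible curve. If $C$ meets $\mathcal{M}_{0,n}$, it has non-negative intersection with every boundary divisor, so $Z^n_\kappa\cdot C\geq0$ by the formula.

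Otherwise $C$ lies in some boundary divisor $\Delta_S$, and it suffices to show that $\gl_S^*Z^n_\kappa$ is nef. We have $\varphi^*\Delta_S=\sum_I\Delta_I$ as Cartier divisors, where $I$ runs over the subsets of $\{1,\dots,N\}$ with $I\cap\{1,\dots,n\}=S$. On each $\Delta_I$ the map $\varphi$ is a product $\varphi_I'\times\varphi_I''$ of forgetful maps. The projection formula for Cartier divisors and Proposition~\ref{split} give
\begin{equation}\label{restriction}
\gl_S^*\varphi_*[\Zb(\kappa)]=\sum_I\sum_{k\neq-1}(\varphi_I')_*[\Zb(\kappa_I,k)]\otimes(\varphi_I'')_*[\Zb(\kappa_{I^c},-2-k)].
\end{equation}
In a non-zero term the two factors are effective classes whose codimensions add up to one. One of them is therefore a positive multiple of the fundamental class. The other is a divisorial projection of a stratum of the second kind, so it is a positive multiple of some $Z^{n'}_{\kappa'}$ with $n'=|S|+1$ or $n'=n-|S|+1$. As $n'<n$, this divisor is nef by induction. Hence every term of~\eqref{restriction} is nef.
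\end{proof}

\begin{rem}
The induction uses only the effective boundary expressions and the identities~\eqref{restriction} between divisor classes. By~\cite{K} these do not depend on the ground field. The boundary sum in Theorem~\ref{nef} is therefore nef in every characteristic.
\end{rem}

\begin{rem}
Theorem~\ref{nef} concerns the whole divisor $Z^n_\kappa$. If this divisor is reducible, its components are $F$-nef by~\cite{M}, but our argument does not treat them separately. We also leave open whether $Z^n_\kappa$ is always semiample, and whether the cycles $\Zb(\kappa)$ of higher codimension are nef.
\end{rem}

\begin{thebibliography}{CMSZ}

\bibitem[Ah]{Ah}
L. Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[Al]{Al}
V. Alexeev, The F-conjecture is false, arXiv:2612.44920.

\bibitem[BR]{BR}
A. Buryak and P. Rossi, Counting meromorphic differentials on $\mathbb{CP}^1$, \emph{Lett. Math. Phys.} {\bf 114} (2024), arXiv:2304.09557.

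\bibitem[BRZ]{BRZ}
A. Buryak, P. Rossi and D. Zvonkine, Moduli spaces of residueless meromorphic differentials and the KP hierarchy, \emph{Geom. Topol.} {\bf 28} (2024), arXiv:2110.01419.

\bibitem[CMSZ]{CMSZ}
D. Chen, M. M\"oller, A. Sauvaget and D. Zagier, Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials, \emph{Invent. Math.} {\bf 222} (2020), 283--373.

\bibitem[Fed]{Fed}
M. Fedorchuk, Semiampleness criteria for divisors on $\overline{M}_{0,n}$, arXiv:1407.7839.

\bibitem[FM]{FM}
M. Fedorchuk and A. Mellit, Symmetric and non-symmetric F-conjectures are equivalent, preprint, 2025.

\bibitem[K]{K}
S. Keel, Intersection theory of moduli space of stable $n$-pointed curves of genus zero, \emph{Trans. Amer. Math. Soc.} {\bf 330} (1992), 545--574.

\bibitem[KM]{KM}
S. Keel and J. McKernan, Contractible extremal rays on $\overline{M}_{0,n}$, in \emph{Handbook of moduli, Vol. II}, International Press, 2013, 115--130.

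\bibitem[Ko]{Ko}
T. Koornwinder, Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula, \emph{J. London Math. Soc. (2)} {\bf 18} (1978), 101--114.

\bibitem[M]{M}
S. Mullane, Strata of differentials of the second kind, positivity and irreducibility of certain Hurwitz spaces, arXiv:1910.07504.

\bibitem[PPZ]{PPZ}
R. Pandharipande, A. Pixton and D. Zvonkine, Relations on $\overline{\mathcal{M}}_{g,n}$ via $3$-spin structures, \emph{J. Amer. Math. Soc.} {\bf 28} (2015), 279--309.

\bibitem[P]{P}
A. Pixton, A nonboundary nef divisor on $\overline{M}_{0,12}$, \emph{Geom. Topol.} {\bf 17} (2013), 1317--1324.

\bibitem[V]{V}
P. Vermeire, A counterexample to Fulton's conjecture on $\overline{M}_{0,n}$, \emph{J. Algebra} {\bf 248} (2002), 780--784.

\end{thebibliography}
\end{document}
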